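# A Short Proof of the Central Limit Theorem for Multi-overlaps in the Sherrington–Kirkpatrick Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Crawford's theorem that the rescaled truncated multi-overlaps of the high temperature SK model have Gaussian joint moments, up to an error $O(N^{-1/2})$. One cavity identity, governed by a triangular operator, yields both the covariances and Wick's recursion. The central limit theorem for ordinary overlaps is not used, and is recovered as a special case.

## 1. Introduction

The cavity method, as developed in Talagrand's book [8], describes the high temperature phase of the SK model down to the scale of its fluctuations. The model is the random Gibbs measure on $\{-1,1\}^N$ with weights proportional to $e^{H(\sigma)}$, where
$$
H(\sigma)=\frac{\beta}{\sqrt N}\sum_{i<j}J_{ij}\sigma_i\sigma_j+h\sum_i\sigma_i .
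$$
The $J_{ij}$ are independent standard Gaussians, and a factor $\beta$ has been absorbed into the field $h$. Replicas $\sigma^1,\sigma^2,\dots$ are independent samples from this measure. We write $\langle\cdot\rangle$ for the average over replicas, and $\nu=\mathbb E\langle\cdot\rangle$.

For a finite set $S$ of replica indices, the multi-overlap is
$$
R_S=\frac1N\sum_{i=1}^N\prod_{a\in S}\sigma_i^a .
$$
Talagrand [8] and Guerra and Toninelli [5] showed that the ordinary overlaps, those with $|S|=2$, have jointly Gaussian fluctuations at high temperature. Answering a question from [8], Crawford [4] extended this to all multi-overlaps, with explicit covariances and an error bound for every joint moment. His proof treats the cases $|S|\ge3$, $|S|=2$, $|S|=1$ and $S=\varnothing$ by four covariance computations and four successive inductions. It also uses auxiliary factorization lemmas, and takes Talagrand's moment theorem for overlaps as a base case.

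Here the cavity expansion is done once, for an arbitrary observable $f$ of a single site. It shows that the fluctuation of $f-\beta^2Kf$ obeys Gaussian integration by parts, where $K$ is an explicit operator of finite rank. This operator is triangular, and $I-\beta^2K$ can be inverted. Every observable therefore obeys Gaussian integration by parts, and the higher moments need no case analysis.

Section 2 states the results and Section 3 proves the identity. Sections 4 and 5 deduce the covariances and the higher moments. An a priori bound is proved in the Appendix.

Several ingredients come from earlier work. The interpolation, the estimates of Lemma 3.1, and the replacement of Gibbs averages by new replicas are Talagrand's [8]. The truncated multi-overlaps are Crawford's, and our Appendix shortens the argument in his. The closest precedent for our strategy is [5]. There the cavity equations for the characteristic function of the ordinary overlaps are closed into a linear system and inverted, which gives convergence in law. What we add is the formula (3.5) for $K$ on all one-site observables, and its use to obtain the whole of Crawford's theorem. The two diagonal values of $K$ are familiar from the stability analysis of de Almeida and Thouless [1].

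Among related results, [2] treats multi-overlaps without external field, and [3] combines the cavity method with Stein's method for the energy. The paper [7] adapts Talagrand's moment computation to the Ghatak–Sherrington model, and [6] proves the central limit theorem for one overlap throughout the strict de Almeida–Thouless region. We know of no earlier proof of Crawford's theorem other than that of [4].

## 2. Notation and Results

Constants $C$ never depend on $N$, and $x\approx y$ means $|x-y|\le CN^{-1/2}$. We write $[n]=\{1,\dots,n\}$ and $\|G\|_k=\nu(|G|^k)^{1/k}$.

Let $Z$ be a standard Gaussian independent of the $J_{ij}$, and let $q\in[0,1]$ solve $q=\mathbb E\tanh^2(\beta\sqrt q\,Z+h)$. Put
$$
m=\tanh(\beta\sqrt q\,Z+h),\qquad q_p=\mathbb E\,m^p .
$$
Our only assumption, in force throughout, is
$$
\sup_N\big\|\sqrt N\,(R_{\{1,2\}}-q)\big\|_k<\infty\quad\text{for every }k\ge1. \tag{H}
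$$
By [8, Theorem 2.5.1], there are $\beta_0,L>0$ such that $\nu\big(\exp(N(R_{\{1,2\}}-q)^2/L)\big)\le L$ for $\beta<\beta_0$ and all $h$. This bound is the standing assumption of [4], and it implies (H). The Appendix also proves (H) directly for $\beta\le1/8$ and all $h$.

For a finite set $S$ and an integer $p\ge0$, the truncated multi-overlap is
$$
T_{S,p}=\frac1N\sum_{i=1}^N\langle\sigma_i\rangle^p\prod_{a\in S}\big(\sigma_i^a-\langle\sigma_i\rangle\big)-q_p\mathbf 1_{S=\varnothing}.
$$

The covariances involve the following constants. Here and below, a term whose integer prefactor vanishes is omitted.
$$
\begin{aligned}
\varrho_p&=\mathbb E\,m^p(1-m^2)^2, & \pi_p&=\mathbb E\,m^{p+1}(1-m^2), & \omega_p&=q_{p+2}-q_pq,\\
\varphi_p&=p\pi_{p-2}-(p+2)\pi_p, & \kappa_p&=p\pi_{p-1}-\omega_p, & \lambda_p&=p\varphi_{p-1}/2 .
\end{aligned}
$$
For $p,r\ge0$, define $A_s(p,r)$ by
$$
\begin{aligned}
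A_s(p,r)&=\mathbb E\,m^{p+r}(1-m^2)^s\qquad(s\ge3),\\
A_2(p,r)&=\varrho_{p+r}+\beta^2\varrho_pA_2(0,r),\\
A_1(p,r)&=\pi_{p+r-1}+\beta^2\big[\varphi_pA_1(1,r)+r\pi_pA_2(0,r-1)\big],\\
A_0(p,r)&=q_{p+r}-q_pq_r+\beta^2\Big[\lambda_pA_0(2,r)+r\kappa_pA_1(1,r-1)+\tbinom r2\omega_pA_2(0,r-2)\Big].
\end{aligned}\tag{2.1}
$$
These equations are solved in the order $s=2,1,0$, taking $p=2-s$ first in each line. The only divisions are by $1-\beta^2\varrho_0$, $1-\beta^2\varphi_1$ and $1-\beta^2\lambda_2$. Since
$$
\lambda_2=\varphi_1=\varrho_0-2\pi_1\le\varrho_0, \tag{2.2}
$$
all three are positive once $\beta^2\varrho_0<1$.

**Theorem 2.1 (Covariances).** *We have $\beta^2\varrho_0<1$. For all finite sets $S,S'$ and all $p,r\ge0$,*
$$
N\,\nu(T_{S,p}T_{S',r})\approx\delta_{S,S'}A_{|S|}(p,r).
$$

*Remark.* The system (2.1) is the one derived in Section 4 of [4], multiplied by $N$. The summary in Section 2 of that paper has misprints, which we have corrected. It has stray factors $1/N$, has $3$ for $p+2$ in $\varphi_p$, and has $A_2(2,\cdot)$ for $A_2(0,\cdot)$. It omits the term $q_{p+r}-q_pq_r$. Finally, its $\kappa_{p,r}$ (our $r\kappa_p$) should contain $q_p-q_pq_2$ in place of $q_p-q_{p+2}$, as it does in the last proof of Section 5 there.

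The kernel $\delta_{S,S'}A_{|S|}(p,r)$ is a limit of Gram matrices, so it is the covariance of a centered Gaussian family $\{Y_{S,p}\}$. The main theorem of [4], Theorem 2.4 there, is the following.

**Theorem 2.2 (Joint moments).** *For any pairs $(S_1,p_1),\dots,(S_k,p_k)$, with repetitions allowed,*
$$
\Big|\nu\Big(\prod_{j=1}^kT_{S_j,p_j}\Big)-N^{-k/2}\,\mathbb E\prod_{j=1}^kY_{S_j,p_j}\Big|\le\frac{C}{N^{(k+1)/2}} .
$$

The families $\{Y_{S,p}\}_{p\ge0}$ for different $S$ are independent. The Gaussian expectation thus factors over $S$, which is the form given in [4].

We have $R_S-q_{|S|}=\sum_{B\subseteq S}T_{B,|S|-|B|}$, and Gaussian laws are determined by their moments. This gives the central limit theorem.

**Corollary 2.3.** *Under $\nu$, the family $\{\sqrt N(R_S-q_{|S|})\}_{S\subseteq[n]}$ converges in law to a centered Gaussian family. The limiting covariance of the coordinates $S$ and $S'$ is*
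$$
\sum_{s=0}^{|S\cap S'|}\binom{|S\cap S'|}{s}A_s\big(|S|-s,\,|S'|-s\big).
$$

## 3. Preliminaries

**One-site observables.** Given $m$, let $\varepsilon_1,\varepsilon_2,\dots$ be independent signs with mean $m$. Write $\mu$ for the expectation over $m$ and these signs, and put $\bar f=f-\mu(f)$.

Let $\mathcal P_n$ be the space of polynomial functions of $(m,\varepsilon_1,\dots,\varepsilon_n)\in[-1,1]\times\{-1,1\}^n$. We always write them with degree at most one in each $\varepsilon_a$, and they never depend on $N$. A polynomial is *pure* if it does not involve $m$. The functions
$$
e_{S,p}=m^p\prod_{a\in S}(\varepsilon_a-m),\qquad S\subseteq[n],\ p\ge0,
$$
form a basis of $\mathcal P_n$, and
$$
\varepsilon_S:=\prod_{a\in S}\varepsilon_a=\sum_{B\subseteq S}e_{B,|S|-|B|}. \tag{3.1}
$$
The fluctuation of $f\in\mathcal P_n$ is
$$
X(f)=\frac1{\sqrt N}\sum_{i=1}^N\bar f\big(\langle\sigma_i\rangle,\sigma_i^1,\dots,\sigma_i^n\big).
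$$
In particular $X(e_{S,p})=\sqrt N\,T_{S,p}$. When $f$ is pure, $X(f)$ is a nonrandom function of the replicas.

Let $P_n$ be the substitution $\varepsilon_a\mapsto m$ for all $a>n$. Under $\mu$, it averages over those signs. Likewise, the Gibbs average of $X(f)$ over the replicas $\sigma^a$, $a>n$, is $X(P_nf)$. Hence, for any polynomial $f$, any $g\in\mathcal P_n$ and any function $F$ of the first $n$ replicas,
$$
\mu(fg)=\mu\big((P_nf)g\big),\qquad \nu\big(X(f)F\big)=\nu\big(X(P_nf)F\big). \tag{3.2}
$$
Every $f\in\mathcal P_n$ equals $P_n\tilde f$ for some pure $\tilde f$: replace each power $m^p$ by $\varepsilon_{n+1}\cdots\varepsilon_{n+p}$.

**The interpolation.** For $t\in[0,1]$, let $\nu_t$ be the analogue of $\nu$ for
$$
H_t(\sigma)=\frac\beta{\sqrt N}\sum_{i<j<N}J_{ij}\sigma_i\sigma_j+h\sum_{i\le N}\sigma_i+\beta\sigma_N\Big(\sqrt{\tfrac tN}\sum_{i<N}J_{iN}\sigma_i+\sqrt{(1-t)q}\,Z\Big).
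$$
Thus $\nu_1=\nu$. A pure polynomial appearing as a factor inside $\nu_t$ is evaluated at the last spins, $\varepsilon_a=\sigma_N^a$. At $t=0$ the last site decouples. So if $f$ is pure and $G$ is a nonrandom function of the spins at the other sites,
$$
\nu_0(fG)=\mu(f)\,\nu_0(G). \tag{3.3}
$$

Define
$$
Q_{ab}=\sqrt N\Big(\frac1N\sum_{i<N}\sigma_i^a\sigma_i^b-q\Big),\qquad
\Delta_n=\sum_{a<b\le n+2}w_{ab}\,\varepsilon_a\varepsilon_bQ_{ab},
$$
where the nonzero weights are
$$
w_{ab}=1\ \ (a<b\le n),\qquad w_{a,n+1}=-n\ \ (a\le n),\qquad w_{n+1,n+2}=\tbinom{n+1}2 .
$$
Note that $\sum|w_{ab}|=2n^2$.

**Lemma 3.1.** *Let $G$ be a nonrandom function of $n$ replicas. For $0<t<1$,*
$$
\frac d{dt}\nu_t(G)=\frac{\beta^2}{\sqrt N}\,\nu_t(G\Delta_n).
$$
*Moreover, for $s,t\in[0,1]$,*
$$
|\nu_t(G)-\nu_s(G)|\le\frac{\beta^2e^{4(n+2)^2\beta^2}}{\sqrt N}\,\nu(|G\Delta_n|). \tag{3.4}
$$

*Proof.* Differentiating the Gibbs weights gives
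$$
\frac d{dt}\nu_t(G)=\sum_{a\le n}\nu_t\big(G\dot H_t(\sigma^a)\big)-n\,\nu_t\big(G\dot H_t(\sigma^{n+1})\big).
$$
For fixed configurations, the covariance of $\dot H_t(\sigma^a)$ and $H_t(\sigma^b)$ is $U_{ab}=\frac{\beta^2}{2\sqrt N}\varepsilon_a\varepsilon_bQ_{ab}$. With $\ell=\max(a,n)$, Gaussian integration by parts gives
$$
\nu_t\big(G\dot H_t(\sigma^a)\big)=\nu_t\Big(G\Big[\sum_{b\le\ell}U_{ab}-\ell\,U_{a,\ell+1}\Big]\Big).
$$
Substitute this into the previous display. The diagonal terms $U_{aa}$ all equal the same constant and cancel, which leaves the stated derivative.

Since $|\Delta_n|\le4n^2\sqrt N$, Gronwall's inequality gives $\nu_t(G)\le e^{4n^2\beta^2}\nu(G)$ when $G\ge0$. Apply this to $|G\Delta_n|$, a function of $n+2$ replicas, and integrate the derivative to get (3.4). ∎

The next bound is proved in the Appendix.

**Lemma 3.2.** *For every $f\in\mathcal P_n$ and $k\ge1$, we have $\|X(f)\|_k\le C$.*

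**The cavity identity.** Let $D=(1-m^2)\frac d{dm}$, which is $\frac d{dx}$ in the variable $x$ with $m=\tanh x$. For a polynomial $u$, the average $P_0u$ is a polynomial in $m$ alone, and we set
$$
\mu'(u)=\mathbb E\,DP_0u,\qquad\mu''(u)=\mathbb E\,D^2P_0u .
$$
Define a linear operator on $\mathcal P_n$ by
$$
K_nf=\sum_{a<b\le n}\mu(\bar f\varepsilon_a\varepsilon_b)\,e_{\{a,b\},0}+\sum_{a\le n}\mu'(\bar f\varepsilon_a)\,e_{\{a\},1}+\tfrac12\mu''(\bar f)\,e_{\varnothing,2}. \tag{3.5}
$$

**Proposition 3.3.** *Let $k\ge0$ and let $g_1,\dots,g_k\in\mathcal P_n$ be pure. Put $F=\prod_jX(g_j)$ and $F_j=\prod_{l\ne j}X(g_l)$. Then for every $f\in\mathcal P_n$,*
$$
\nu\big(X(f-\beta^2K_nf)\,F\big)\approx\sum_{j=1}^k\mu(\bar fg_j)\,\nu(F_j). \tag{3.6}
$$

*Proof.* Adding a constant to $f$ changes neither side, so assume $\mu(f)=0$. In the first two steps, assume also that $f$ is pure.

*Step 1: expansion at the last site.* For pure $g$, let $X^-(g)=X(g)-N^{-1/2}\bar g$ be $X(g)$ with the term $i=N$ removed. Let $G^-$ be any fixed product of factors of the forms $X^-(g)$ and $Q_{ab}$ with $a<b$. Let $G$ be the corresponding product of the $X(g)$ and $X(\varepsilon_a\varepsilon_b)$.

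Corresponding factors differ by at most $CN^{-1/2}$, and all have bounded moments by Lemma 3.2. Hölder's inequality, (3.4) and (3.3) therefore give, for pure $u$ and uniformly in $t$,
$$
\nu_t(uG^-)\approx\nu_0(uG^-)=\mu(u)\nu_0(G^-)\approx\mu(u)\nu(G^-)\approx\mu(u)\nu(G). \tag{3.7}
$$

By symmetry between sites, $\nu(X(f)F)=\sqrt N\,\nu(fF)$. Expand
$$
F=\prod_j\big(X^-(g_j)+N^{-1/2}\bar g_j\big).
$$
The terms with two or more factors $\bar g_j$ have $L^1(\nu)$ norm at most $C/N$, so
$$
\nu\big(X(f)F\big)\approx\sum_j\nu(f\bar g_jF_j^-)+\sqrt N\,\nu(fF^-).
$$
By (3.3), $\nu_0(fF^-)=0$. By Lemma 3.1, the last term thus equals $\beta^2\int_0^1\nu_t(f\Delta_nF^-)\,dt$. Applying (3.7) to every term yields
$$
\nu\big(X(f)F\big)\approx\sum_j\mu(fg_j)\,\nu(F_j)+\beta^2\nu\big(X(v)F\big),
$$
where
$$
v=\sum_{a<b\le n+2}w_{ab}\,\mu(f\varepsilon_a\varepsilon_b)\,\varepsilon_a\varepsilon_b .
$$
By (3.2), it remains to show that $P_nv=K_nf$.

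*Step 2: the coefficients of $P_nv$.* Put $W=\sum_{a\le n}(\varepsilon_a-m)$. Given $m=\tanh x$, the probability of $(\varepsilon_1,\dots,\varepsilon_n)$ is $e^{x\sum_a\varepsilon_a}/(2\cosh x)^n$. Differentiating it once and twice in $x$ shows that, for pure $u\in\mathcal P_n$,
$$
\mu'(u)=\mu(uW),\qquad\mu''(u)=\mu\big(u\,[W^2-n(1-m^2)]\big).
$$
Expand $v$ using
$$
\varepsilon_a\varepsilon_b=e_{\{a,b\},0}+e_{\{a\},1}+e_{\{b\},1}+e_{\varnothing,2}.
$$
The map $P_n$ deletes the $e_{B,p}$ with $B\not\subseteq[n]$ and fixes the others. In $P_nv$, the coefficient of $e_{\{a,b\},0}$ is thus $\mu(f\varepsilon_a\varepsilon_b)$. The coefficient of $e_{\{a\},1}$ is
$$
\mu\Big(f\varepsilon_a\Big[\sum_{b\le n,\,b\ne a}\varepsilon_b-nm\Big]\Big)=\mu(f\varepsilon_aW)-\mu(f)=\mu'(f\varepsilon_a).
$$
The coefficient of $e_{\varnothing,2}$ is
$$
\mu\Big(f\Big[\sum_{a<b\le n}\varepsilon_a\varepsilon_b-nm\sum_{a\le n}\varepsilon_a+\tbinom{n+1}2m^2\Big]\Big)=\tfrac12\mu\big(f\,[W^2-n(1-m^2)]\big)=\tfrac12\mu''(f).
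$$
These are the coefficients in (3.5), so (3.6) holds for pure $f$.

*Step 3: general $f$.* Write $f=P_n\tilde f$ with $\tilde f\in\mathcal P_{n'}$ pure and $n'\ge n$. For $B\subseteq[n]$ we have $P_0(\tilde f\varepsilon_B)=P_0(f\varepsilon_B)$. Hence (3.5) gives $P_nK_{n'}\tilde f=K_nf$. By (3.2), the identity (3.6) for $(\tilde f,n')$ is then exactly the identity for $(f,n)$. ∎

## 4. The Covariance Structure

We first write $K_n$ in the basis $\{e_{S,p}\}$.

**Lemma 4.1.** *For $S\subseteq[n]$ and $p\ge0$,*
$$
K_ne_{S,p}=
\begin{cases}
0,&|S|\ge3,\\[2pt]
\varrho_p\,e_{S,0},&|S|=2,\\[2pt]
\varphi_p\,e_{S,1}+\pi_p\sum_{b\in[n]\setminus S}e_{S\cup\{b\},0},&|S|=1,\\[2pt]
\lambda_p\,e_{\varnothing,2}+\kappa_p\sum_{a\le n}e_{\{a\},1}+\omega_p\sum_{a<b\le n}e_{\{a,b\},0},&S=\varnothing.
\end{cases}
$$

*Proof.* The signs are independent given $m$, so
$$
P_0(\bar e_{S,p}\,\varepsilon_B)=
\begin{cases}
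\big(m^p(1-m^2)^{|S|}-q_p\mathbf 1_{S=\varnothing}\big)\,m^{|B|-|S|},&S\subseteq B,\\
0,&\text{otherwise.}
\end{cases}\tag{4.1}
$$
Insert this into (3.5), where only $|B|\le2$ occurs. The sets with $|B|=2$ give $\varrho_p$, $\pi_p$ and $\omega_p$ directly. The other coefficients follow from $Dm^p=pm^{p-1}(1-m^2)$:
$$
\mathbb E\,D(m^p-m^{p+2})=\varphi_p,\qquad
\mathbb E\,D(m^{p+1}-q_pm)=\kappa_p,\qquad
\tfrac12\mathbb E\,D^2m^p=\lambda_p .\qquad∎
$$

*Proof of Theorem 2.1.* If $S\ne S'$, some replica occurs in exactly one of $T_{S,p}$ and $T_{S',r}$. Averaging over that replica gives $\nu(T_{S,p}T_{S',r})=0$.

By symmetry between replicas, $A_s^N(p,r):=N\nu(T_{S,p}T_{S,r})$ depends on $S$ only through $s=|S|$. Take $S=[s]$, $n=s+r$ and $g=\varepsilon_{[n]}$. By (3.1) and the orthogonality just proved,
$$
\nu\big(X(e_{B,p'})X(g)\big)=A^N_{|B|}(p',n-|B|)\qquad(B\subseteq[n],\ p'\ge0).
$$
Apply (3.6) with $f=e_{S,p}$ and $F=X(g)$, and evaluate its right side by (4.1). This gives
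$$
A_s^N(p,r)\approx\mathbb E\,m^{p+r}(1-m^2)^s-q_pq_r\mathbf 1_{s=0}+\beta^2\nu\big(X(K_ne_{S,p})X(g)\big).
$$
By Lemma 4.1, the last two displays say that the $A_s^N$ satisfy (2.1) with $\approx$ in place of equality.

In particular, $(1-\beta^2\varrho_0)A_2^N(0,0)\approx\varrho_0$. Since $\varrho_0>0$ and $A_2^N(0,0)\ge0$, this forces $\beta^2\varrho_0<1$. Solving the approximate equations in the order described after (2.1) gives $A_s^N(p,r)\approx A_s(p,r)$. ∎

## 5. The Identification of Moments

**Lemma 5.1 (Wick's recursion).** *With $g_j$, $F$ and $F_j$ as in Proposition 3.3, every $f\in\mathcal P_n$ satisfies*
$$
\nu\big(X(f)F\big)\approx\sum_{j=1}^k\nu\big(X(f)X(g_j)\big)\,\nu(F_j).
$$

*Proof.* The range of $K_n$ lies in the finite-dimensional space $V$ spanned by the $e_{B,2-|B|}$ with $B\subseteq[n]$ and $|B|\le2$. Order this basis by $|B|$. By Lemma 4.1, the restriction of $K_n$ to $V$ is triangular, with diagonal entries among $\lambda_2,\varphi_1,\varrho_0$. By (2.2) and Theorem 2.1, $I-\beta^2K_n$ is invertible on $V$.

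Let $v\in V$ solve $v-\beta^2K_nv=\beta^2K_nf$. Then $u=f+v$ does not depend on $N$ and satisfies $u-\beta^2K_nu=f$. Apply (3.6) to $u$, first with the product $F$ and then with the single factor $X(g_j)$:
$$
\nu\big(X(f)F\big)\approx\sum_j\mu(\bar ug_j)\,\nu(F_j),\qquad
\nu\big(X(f)X(g_j)\big)\approx\mu(\bar ug_j).
$$
Each $\nu(F_j)$ is bounded by Lemma 3.2, and the claim follows. ∎

*Proof of Theorem 2.2.* Choose $n$ so that every $S_j\subseteq[n]$. In the product defining $e_{S_j,p_j}$, replace each of the $p_j+|S_j|$ occurrences of $m$ by a sign $\varepsilon_a$ with $a>n$. Use no new index twice, either within one product or across different $j$. This gives pure polynomials $g_j$ with $P_ng_j=e_{S_j,p_j}$.

Given the disorder and $\sigma^1,\dots,\sigma^n$, the variables $X(g_j)$ are independent, with means $\sqrt N\,T_{S_j,p_j}$. Hence, for every $\Lambda\subseteq[k]$,
$$
M(\Lambda):=\nu\Big(\prod_{j\in\Lambda}\sqrt N\,T_{S_j,p_j}\Big)=\nu\Big(\prod_{j\in\Lambda}X(g_j)\Big).
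$$
For $k\ge1$, apply Lemma 5.1 to $f=g_1$ and $F=\prod_{j\ge2}X(g_j)$, in a space $\mathcal P_{n'}$ containing all the $g_j$. We obtain
$$
M([k])\approx\sum_{j=2}^kM(\{1,j\})\,M\big([k]\setminus\{1,j\}\big),
$$
where the sum is empty for $k=1$. By Theorem 2.1, $M(\{1,j\})\approx\mathbb E\,Y_{S_1,p_1}Y_{S_j,p_j}$. By Gaussian integration by parts, the moments of $\{Y_{S,p}\}$ satisfy the same recursion exactly. Induction on $k$, starting from $M(\varnothing)=1$, gives
$$
M([k])\approx\mathbb E\prod_{j=1}^kY_{S_j,p_j}.
$$
Dividing by $N^{k/2}$ proves the theorem. ∎

*Remark.* All the coefficients above are bounded uniformly in $h$, because $|m|\le1$. The field therefore affects $C$ only through the bounds in (H) and through $(1-\beta^2\varrho_0)^{-1}$. The latter is at most $(1-\beta^2)^{-1}$ when $\beta<1$.

## Appendix

*Proof of Lemma 3.2.* Since $X(P_n\tilde f)$ is a conditional expectation of $X(\tilde f)$, Jensen's inequality lets us assume that $f$ is pure. We may also take $\mu(f)=0$ and $k$ even.

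Write $X=X(f)$, $X^-=X-N^{-1/2}f$ and $y=\|X\|_k$, which is finite for each $N$. Symmetry between sites and the mean value theorem give, respectively,
$$
y^k=\sqrt N\,\nu(fX^{k-1}),\qquad
\sqrt N\,\big|X^{k-1}-(X^-)^{k-1}\big|\le C(1+|X|)^{k-2}.
$$
By (3.3), $\nu_0\big(f(X^-)^{k-1}\big)=0$. Apply (3.4) to $G=f(X^-)^{k-1}$, and use Hölder's inequality with $\|\Delta_n\|_k\le2n^2\|Q_{12}\|_k$. The result is
$$
y^k\le\theta\,\|Q_{12}\|_k\,(y+C)^{k-1}+C(1+y)^{k-2},\qquad
\theta=2n^2\beta^2e^{4(n+2)^2\beta^2}\|f\|_\infty. \tag{A.1}
$$
By (H), $\|Q_{12}\|_k\le C$. Thus $y^k\le C(1+y)^{k-1}$, and $y$ is bounded uniformly in $N$. ∎

*Proof of (H) for $\beta\le1/8$.* The derivation of (A.1) did not use (H). Take $n=2$ and $f=\varepsilon_1\varepsilon_2-q$, so that $y=\|\sqrt N(R_{\{1,2\}}-q)\|_k$. Then $\|Q_{12}\|_k\le y+1$ and $\theta\le16\beta^2e^{64\beta^2}\le e/4<1$. Hence (A.1) gives $(1-\theta)y^k\le C(1+y)^{k-1}$, and $y$ is bounded. ∎
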